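\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\CC}[1]{\vec C_{#1}}
\newcommand{\To}{\Rightarrow}
\let\eps=\varepsilon

\begin{document}
\title{Minimum outdegree forcing a directed cycle\\ of any given length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ell\ge4$, and let $k$ be the least integer greater than $2$ that does not divide~$\ell$. Kelly, K\"uhn and Osthus conjectured that minimum semidegree above $n/k$ forces a directed cycle of length $\ell$ in a large $n$-vertex oriented graph. Grzesik, Jaworska and Kuc recently found the exact threshold when only the outdegrees are bounded, assuming that $\ell>20k^2$.

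We remove this assumption, and so determine the optimal minimum outdegree forcing a directed cycle of length $\ell$ for every $\ell\ge4$ and all large $n$. In particular, the thresholds for the lengths $6$, $9$ and $12$ are $(n+2)/4$, $(n+3)/4$ and $(n+4)/5$.
\end{abstract}

\section{Introduction}

Much of the work on cycles in oriented graphs originates in the following problem.

\begin{conj}[Caccetta, H\"aggkvist \cite{CH}]
If an $n$-vertex oriented graph $G$ satisfies $\delta^+(G)\ge n/\ell$, then it has a directed cycle of length at most $\ell$.
\end{conj}

An \emph{oriented graph} is an orientation of a simple graph, and $\delta^+(G)$ is its minimum outdegree. Its \emph{minimum semidegree} $\delta^\pm(G)$ is the smallest of all its outdegrees and indegrees.

Kelly, K\"uhn and Osthus asked what happens when the length of the cycle is prescribed. Throughout the paper, $k=k(\ell)$ is the least integer greater than $2$ that does not divide $\ell$. A blow-up of the directed $k$-cycle has no cycle of length $\ell$, which suggests the answer.

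\begin{conj}[Kelly, K\"uhn, Osthus \cite{KKO}]\label{con:KKO}
For $\ell\ge4$ and large $n$, every $n$-vertex oriented graph with $\delta^\pm(G)>n/k$ has a directed cycle of length $\ell$.
\end{conj}

The case $k=3$ was settled in \cite{KKO}, and asymptotic versions for long cycles were proved in \cite{KKO,KOP}. Grzesik and Volec \cite{GV} then found the exact semidegree threshold for all $\ell\ge4$. It differs from the conjectured one by at most an additive constant.

It is natural to drop the condition on indegrees, as in the Caccetta--H\"aggkvist conjecture. The following theorem does so for $k=3$.

\begin{theorem}[Czygrinow, Molla, Nagle, Oursler \cite{CMNO}]\label{thm:CMNO}
For $\ell\ge4$ and large $n$, every $n$-vertex oriented graph with $\delta^+(G)\ge(n+1)/3$ has a directed cycle of length $\ell$.
\end{theorem}

To describe the other lengths, put
\[
c=c(\ell)=\begin{cases}
1&\text{if } k=3 \text{ or } \ell\equiv3 \pmod{12},\\
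2&\text{if } \ell\equiv6\pmod{12}\text{ or }\ell\equiv48\pmod{60},\\
3&\text{if } \ell\equiv24\pmod{60},\\
k-1&\text{otherwise.}
\end{cases}
\]

\begin{theorem}[Grzesik, Jaworska, Kuc {\cite[Theorems 1.4 and 1.5]{GJK}}]\label{thm:GJK}
If $3\mid\ell$, $\ell>20k^2$ and $n$ is large, then every $n$-vertex oriented graph with $\delta^+(G)\ge(n+c)/k$ has a directed cycle of length $\ell$.
\end{theorem}

The authors of \cite{GJK} remark that their method can be pushed to $\ell>180$, and further for odd $\ell$. They expect their constructions to be optimal for short cycles too. For the lengths $6$ and $12$, the best bounds known to us are $0.251n$ and $0.2001n$, obtained in \cite{GV} by flag algebra computations. We confirm the expectation for all lengths.

\begin{theorem}\label{thm:main}
For every $\ell\ge4$ there is $n_0$ such that every oriented graph $G$ on $n\ge n_0$ vertices with $\delta^+(G)\ge(n+c)/k$ contains a directed cycle of length $\ell$. For every $\ell\ge4$, the constant $c$ cannot be replaced by $c-1$.
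\end{theorem}

This settles the outdegree version of Conjecture~\ref{con:KKO}, with the correct additive term. Applying the theorem to blow-ups gives a statement valid for all $n$.

\begin{corollary}
If $\ell\ge4$ and an $n$-vertex oriented graph $G$ has no closed directed walk of length $\ell$, then $\delta^+(G)\le n/k$.
\end{corollary}

As in \cite{GV,GJK}, we first find the approximate structure of a counterexample, and then build a cycle out of arcs that deviate from this structure. From \cite{GJK} we also take the idea of working around a vertex that can be reached quickly from everywhere, and the way of counting the deviating arcs.

For long cycles, two closed walks through that vertex can be combined by the Frobenius coin theorem, but for short cycles there is no room for this. Instead, we choose a vertex whose in-ball of radius two is at least as large as its out-ball. Every vertex that is far from it must then send arcs back to the first layers of its out-ball. This produces sets on which a power of the graph has large outdegree, and these sets are too large to fit together. No computer is used.

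Section~\ref{sec:prelim} collects notation and tools, and Section~\ref{sec:constr} recalls the constructions. Section~\ref{sec:stab} determines the approximate structure. Theorem~\ref{thm:main} is proved for $\ell\ge15$ in Section~\ref{sec:exact}, and for $\ell\in\{6,9,12\}$ in Section~\ref{sec:special}.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notation}

Paths, walks and cycles are directed, and $\CC\ell$ is the cycle of length $\ell$. We write $N^+(X)$ for the set of outneighbors of the vertices of $X$, and $e(X,Y)$ for the number of arcs from $X$ to $Y$. A \emph{sink} of a set $X$ is a vertex of $X$ with no outneighbor in $X$.

For a vertex $v$ and $i\ge1$, let $A_i(v)$ be the set of vertices that $v$ reaches by a walk of length exactly $i$. Let $B_i(v)$ be the set of vertices that reach $v$ by such a walk. Put $A_{\le i}=A_1\cup\dots\cup A_i$, and define $B_{\le i}$ in the same way. The argument $v$ is omitted when $v$ is fixed. A vertex of $A_i\cap B_j$ gives a closed walk of length $i+j$ through $v$. Double counting gives
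\begin{equation}\label{eq:avg}
\sum_v|A_{\le i}(v)|=\sum_v|B_{\le i}(v)|.
\end{equation}

Asymptotic statements refer to a sequence of graphs with $n\to\infty$. We pass to subsequences freely, so a nonnegative quantity that is not $o(n)$ may be assumed to be $\Omega(n)$. We write $a\approx b$ if $a-b=o(n)$, and \emph{almost all} means all but $o(n)$. Error terms in statements about all or almost all vertices are uniform.

We write $X\To Y$ if $e(X,Y)=|X||Y|-o(n^2)$. To \emph{clean} such a pair is to delete $o(n)$ vertices so that every vertex of $X$ has almost all of $Y$ as outneighbors, and every vertex of $Y$ has almost all of $X$ as inneighbors. A graph is a \emph{near-blow-up} if it has disjoint sets $V_i$, $i\in\mathbb Z_k$, with $|V_i|\approx n/k$ and $V_i\To V_{i+1}$.

\subsection{Auxiliary results}

The first three statements are quoted from \cite[Section~2]{GJK}. They rest on the theorem of Sylvester, the theorem of Kneser and the regularity lemma, respectively.

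\begin{lemma}\label{lem:frob}
If $a,b$ are positive integers, $\gcd(a,b)\mid\ell$ and $\ell\ge(a-1)(b-1)$, then $\ell$ is a nonnegative integer combination of $a$ and $b$.
\end{lemma}

\begin{lemma}[\cite{GV}]\label{lem:sumset}
Let $6\mid\ell$, and let $R_1,\dots,R_m\subseteq\mathbb Z_k\setminus\{0\}$ satisfy $\sum|R_i|\ge k-1$. Then one can choose at most one element from each $R_i$ so that the chosen elements sum to $\ell$ modulo $k$.
\end{lemma}

\begin{prop}\label{prop:reg}
For $\ell\ge4$, every $n$-vertex $\CC\ell$-free oriented graph $G$ has a subgraph $H$ on $n-o(n)$ vertices with no closed walk of length $\ell$ and with $\delta^+(H)\ge\delta^+(G)-o(n)$.
\end{prop}

\begin{obs}\label{obs:half}
A directed graph on $N$ vertices, possibly with loops and opposite arcs, whose minimum outdegree exceeds $N/2$ has a closed walk of every length $m\ge2$.
\end{obs}
\begin{proof}
Walk $m-2$ steps from a vertex $u$ of indegree greater than $N/2$. The last vertex has an outneighbor among the inneighbors of $u$.
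\end{proof}

\section{Constructions}\label{sec:constr}

The constructions of \cite[Section~3]{GJK} do not require $\ell$ to be large, and we recall them briefly. Take a blow-up of $\CC k$ on $n+c-1$ vertices with equal blobs $V_0,\dots,V_{k-1}$. For $3\le r\le k-1$, an \emph{$r$-maneuver} adds all arcs from $V_{r-1}$ to a previously unused vertex of $V_0$ and deletes a vertex of $V_r$.

After $c-1$ maneuvers we have an $n$-vertex oriented graph with minimum outdegree $(n+c-1)/k$. The length of each of its cycles is congruent modulo $k$ to a subset sum of the values $r$ used. The following choices avoid the residue of $\ell$.
\begin{itemize}
\item For $k=3$ no maneuver is made, and for $k=4$ use $r=3$.
\item For $k=5$ use $r=4$ if $\ell\equiv1,3\pmod 5$, and $r=3$ otherwise.
\item For $k\ge7$ take $r\in[3,k-3]$ coprime to $k$, and $a\in[1,k-1]$ with $ar\equiv\ell\pmod k$. Make $a-1$ maneuvers with $r$ and $k-1-a$ maneuvers with $k-r$.
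\end{itemize}

This proves the last sentence of Theorem~\ref{thm:main}. The number $k$ is a prime power, and $k\ge11$ implies $\ell>20k^2$ (see \cite[Section~1]{GJK}). By Theorems~\ref{thm:CMNO} and~\ref{thm:GJK}, we may therefore assume from now on that $k\in\{4,5,7,8,9\}$.

\section{Approximate structure}\label{sec:stab}

\begin{theorem}\label{thm:stab}
Let $H$ be an $n$-vertex oriented graph with no closed walk of length $\ell$ and with $\delta^+(H)\ge n/k-o(n)$. Then one of the following holds.
\begin{enumerate}[\rm(i)]
\item $H$ is a near-blow-up.
\item $\ell$ is odd and $H$ has a bipartite subgraph of minimum semidegree $n/4-o(n)$.
\item $\ell=6$ and there are disjoint sets $V_1\To V_2\To V_3\To V_0$ of sizes $\approx n/4$, where $V_0$ is partitioned into sets $S$ and $T$ of size $\Omega(n)$. Every vertex of $T$ has almost all of $V_1$ as outneighbors. Every vertex of $S$ has an outneighbor in $T$ and $\Omega(n)$ outneighbors in $V_1$.
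\end{enumerate}
\end{theorem}

\subsection{Growth of neighborhoods}

The graph $H$ has no closed walk whose length divides $\ell$. So it suffices to treat odd $\ell$ and $\ell\in\{6,12,60,420,840\}$, which correspond to $k=4,5,7,8,9$. For $\ell=18,30,\dots$ note that (iii) gives closed walks of lengths $4$ and $5$ through one vertex, and hence one of length $\ell$.

Let $\lambda\ge1/k$ be the supremum of $\delta^+(F)/|V(F)|$ over all oriented graphs $F$ with no closed walk of length $\ell$. Taking blow-ups, we see that there are sequences of such graphs $H$ with $n\to\infty$ and $\delta^+(H)=\lambda n-o(n)$. Consider any such sequence, and delete arcs so that all outdegrees equal $d=\lambda n-o(n)$. We will show that $kd\approx n$ and that one of (i)--(iii) holds. This gives $\lambda=1/k$, and therefore proves the theorem. Until then we only know that $n\le kd+o(n)$.

Put $\rho=1-1/k$. The next estimate is a standard inductive argument, used in a similar form in \cite{Shen,GV}.

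\begin{lemma}\label{lem:growth}
Every nonempty set $X$ satisfies $n-|X\cup N^+(X)|\le\rho(n-|X|)+o(n)$. In particular, $|A_{\le i}(v)|\ge(1-\rho^i)n-o(n)$ for every vertex $v$ and every fixed $i$.
\end{lemma}
\begin{proof}
Some vertex of $X$ has at most $\lambda|X|$ outneighbors in $X$. It has at least $\lambda(n-|X|)-o(n)$ outneighbors outside $X$.
\end{proof}

Call a nonempty set $X$ \emph{$j$-returning} if $|A_j(x)\cap X|\ge d$ for every $x\in X$.

\begin{lemma}\label{lem:return}
Let $X$ be $j$-returning, where $j$ is a proper divisor of $\ell$. Then $|X|\ge2d$. If $\ell=12$ and $j=3$, then $|X|\ge3d-1$.
\end{lemma}
\begin{proof}
Join $x\in X$ to all vertices of $A_j(x)\cap X$. The resulting directed graph has no closed walk of length $\ell/j$, so Observation~\ref{obs:half} applies. If $\ell=12$ and $j=3$, it is oriented and $\CC4$-free, so Theorem~\ref{thm:CMNO} applies.
\end{proof}

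\subsection{The case $k\ge7$}

It is enough to find a vertex $v$ such that
\begin{equation}\label{eq:layers}
A_i\cap A_j=\emptyset\qquad\text{whenever } 1\le i<j\le k+1 \text{ and } j-i<k.
\end{equation}
Indeed, $A_1,\dots,A_k$ are then disjoint sets of size at least $d$, and only $o(n)$ vertices of $A_{k+1}$ lie outside $A_1$. Hence $kd\approx n$ and $H$ is a near-blow-up.

Let $k\in\{8,9\}$. By \eqref{eq:avg} we may choose $v$ with $|B_{\le6}|\ge|A_{\le6}|$. As $\rho^6<1/2$, every vertex reaches $v$ within $12$ steps. A vertex violating \eqref{eq:layers} gives closed walks through $v$ of lengths $a<b\le22$ with $b-a<k$. Then $\gcd(a,b)\mid\ell$ and $(a-1)(b-1)\le420\le\ell$, contradicting Lemma~\ref{lem:frob}.

Let $k=7$ and $\ell=60$, and choose $v$ with $|B_{\le4}|\ge|A_{\le4}|$. Since $1-\rho^4>0.46$ and $1-\rho^6>0.6$, every vertex reaches $v$ within $10$ steps. So the shortest closed walk through $v$ has length $g\in\{7,8,9\}$. The number $60$ is a nonnegative combination of $7$ with each of $8,9,11,13,16$, of $8$ with each of $9,11,13,14$, and of $9$ with each of $11,14$. Consequently:
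\begin{itemize}
\item if $g\le8$, then closed walks through $v$ of length at most $16$ have length $g$ or $2g$;
\item if $g=9$, then those of length at most $14$ have length $9$ or $13$.
\end{itemize}
In both cases $A_1,\dots,A_4$ are disjoint, so $|B_{\le4}|\ge4d$. As $4/7+0.46>1$, every vertex reaches $v$ within $8$ steps. Thus $g\le8$, and \eqref{eq:layers} follows.

\subsection{Central vertices}

In the rest of this section $k\in\{4,5\}$. For a vertex $v$ define
\[
M=A_2\setminus A_1,\qquad W=V(H)\setminus B_{\le2},\qquad \eta=|M|-d,\qquad\kappa=(k-2)d-|W|.
\]
We say that $v$ is \emph{tame} if $H[A_1]$ is acyclic, \emph{flat} if $e(A_1,A_1)=o(n^2)$, and \emph{central} if $|B_{\le2}|\ge|A_{\le2}|-o(n)$. A sink of $A_1$ is adjacent to all but exactly $\eta$ vertices of $M$. In particular, a tame vertex has $\eta\ge0$ and $|A_{\le2}|\ge2d$.

\begin{lemma}\label{lem:central}
Every central vertex $v$ is tame. If $k=4$, then every vertex reaches $v$ within five steps. If $k=5$, then $v$ and all vertices of $A_{\le4}$ reach $v$ within six steps, $v$ lies on a $\CC5$, and $A_1$ is an independent subset of $B_4$.
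\end{lemma}
\begin{proof}
A vertex $y$ on a cycle of $H[A_1]$ belongs to every $A_i$, so it cannot reach $v$ within $\ell-1$ steps. Then $A_{\le\ell-3}(y)$ avoids $B_{\le2}$, which gives $|B_{\le2}|\le\rho^{\ell-3}n+o(n)$. Since $\rho^{\ell-3}<1-\rho^2$, this is impossible for a central vertex. So $v$ is tame and $|B_{\le2}|\ge2n/k-o(n)$.

For $k=4$, use $1-\rho^3=37/64>1/2$.

For $k=5$ we have $1-\rho^5>0.6$, so every vertex reaches $v$ within seven steps. Thus each $x\in A_{\le4}\cup\{v\}$ is reachable from everywhere within $11$ steps, and so it is tame. By Lemma~\ref{lem:growth}, $|A_{\le4}(x)|\ge0.616n-o(n)$, so $x$ reaches $v$ within six steps. Taking $x=v$ gives a $\CC5$ through $v$, which excludes closed walks of length $7$ through $v$. Hence $A_1\subseteq B_4$, and therefore $A_1\cap A_2=\emptyset$.
\end{proof}

We have $\kappa-\eta=(kd-n)+|B_{\le2}|-|A_{\le2}|$. By \eqref{eq:avg}, one of the following holds.
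\begin{enumerate}[(a)]
\item Some central vertex has $\kappa\ge\eta+\Omega(n)$.
\item $kd\approx n$, and almost all vertices are central with $\kappa\approx\eta$.
\end{enumerate}

\begin{lemma}\label{lem:tie}
If no central vertex has $\kappa=\Omega(n)$, then $kd\approx n$ and $H$ is a near-blow-up.
\end{lemma}
\begin{proof}
We are in case (b), and there is a set $U$ of almost all vertices whose members are central with $\eta\approx0$. We first show that every $v\in U$ is flat. For $k=5$ this follows from Lemma~\ref{lem:central}, so let $k=4$ and suppose that $v\in U$ is not flat.

The end of a path of length $\ell$ in $A_1$ could not reach $v$ within five steps. So repeated removal of all sinks splits $A_1$ into boundedly many levels $T_0,T_1,\dots$. Let $j$ be least with $e(T_j,A_1)=\Omega(n^2)$, and put $T=T_0\cup\dots\cup T_{j-1}$. Then $T\To M$. Choose $s\in T_j\cap U$ with $\Omega(n)$ outneighbors in $T$. It also has at least $|T_j|=\Omega(n)$ outneighbors in $M$.

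Almost all $t\in N^+(s)\cap T$ lie in $U$ and have almost all of $M$ as outneighbors. If $e(M,M)=o(n^2)$, then some $z\in N^+(s)\cap M$ has only $o(n)$ outneighbors in $M\cup T$. The three sets $N^+(s)\cap T$, $N^+(t)$ and $N^+(z)$ then show that $\eta(s)=\Omega(n)$, a contradiction. So $e(M,M)=\Omega(n^2)$, and there are $\Omega(n)$ non-flat vertices $t\in U\cap A_1\cap A_2$.

Iterating, we get $t_0=v,t_1,t_2,\ldots\in U$ with $t_{j+1}\in A_1(t_j)\cap A_2(t_j)$. Thus $t_j\in A_i$ whenever $j\le i\le2j$. If $\ell\ge9$, then $t_{\ell-5}$ cannot reach $v$ within five steps, contradicting Lemma~\ref{lem:central}.

If $\ell=6$, then $t_2$ cannot reach $v$ within four steps, so $A_{\le2}(t_2)\subseteq W$. As $|W|\le2d+o(n)$ and $T\subseteq W$, the set $A_{\le2}(t_2)$ contains almost all of $T$. But there were $\Omega(n)$ choices for $t_2$ in $M$, so we may assume that almost all vertices of $T$ are inneighbors of $t_2$. This gives a cycle of length at most $3$, a contradiction.

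So every $x\in U$ is flat, and $A_1(x)\To M(x)$. Starting at $x_0\in U$, choose $x_{i+1}\in U\cap N^+(x_i)$ with almost all of $M(x_i)$ as outneighbors. The sets $Q_i=N^+(x_i)$ satisfy $Q_i\To Q_{i+1}$. If $0<j-i<k$, then $|Q_i\cap Q_j|=o(n)$, as there is no closed walk of length $j-i$. So $Q_0,\dots,Q_{k-1}$ cover almost all vertices, and $Q_k$ differs from $Q_0$ in $o(n)$ vertices.
\end{proof}

We may now assume that $v$ is a central vertex with $\kappa=\Omega(n)$. Call a vertex \emph{far} if it lies outside $B_2\cup B_3$. All outneighbors of a far vertex lie in $W$. Moreover, $A_1\subseteq W$, and $A_{\le2}\subseteq W$ when $k=5$. Comparing sizes gives the main tool of this section.

\begin{obs}\label{obs:far}
If $k=4$, then every far vertex has at least $\kappa$ outneighbors in $A_1$. If $k=5$, then every far vertex has an outneighbor in $A_1\cup A_2$.
\end{obs}

\subsection{The case $\ell=12$}

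We derive a contradiction. No closed walk through $v$ has length $1$, $2$, $3$, $4$, $6$, $7$ or $12$. As $A_1\subseteq B_4$, the set $A_1$ avoids $A_2$, $A_3$ and $A_8$.

A vertex of $A_2\setminus B_3$ is far. So it has an outneighbor in $A_2\cap A_3$, which again lies outside $B_3$. Repeating this gives a vertex of $A_2\cap A_3\cap\dots\cap A_{11}$, which cannot reach $v$ within six steps. This contradicts Lemma~\ref{lem:central}. Hence $A_2\subseteq B_3$, and so $A_2$ avoids $A_3$ and $A_4$. All vertices of $A_4$ are far. Let $Z=A_2\cap A_5$.

Suppose that $Z\ne\emptyset$. Put $P=N^+(Z)\subseteq A_3$ and $Q=N^+(P)\subseteq A_4\cap A_7$. A vertex of $Q$ has no outneighbor in $A_1$, since $A_1\cap A_8=\emptyset$. So it has one in $A_2\cap A_5=Z$. It follows that $P$ and $Q$ are $3$-returning. They are disjoint, because a common vertex would have an outneighbor in $A_2\cap A_4$. Lemma~\ref{lem:return} gives $n\ge6d-2$, a contradiction.

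Suppose that $Z=\emptyset$. Then every vertex of $A_4$ has an outneighbor in $A_1$, so $A_2$, $A_3$ and $A_4$ are $4$-returning. A vertex of $A_3\cap A_4$ would have an outneighbor $y\in A_1\cap A_4$, and then $N^+(y)\subseteq Z$. So the three sets are disjoint and $n\ge6d$, again a contradiction.

\subsection{The odd case}

A sink of $A_1$ is not far, so it lies in $B_3$. Thus $v$ lies on a $\CC4$, and hence on no closed walk of length $5$. So no sink of $A_1$ lies in $A_2$. As $v$ is tame, $A_1$ is independent and $A_1\subseteq B_3$.

\begin{claim}
The set $Y=A_1\cap A_4$ is empty.
\end{claim}
\begin{proof}
Otherwise there are closed walks of lengths $4$ and $7$ through $v$, which forces $\ell=9$. Put $P=N^+(Y)\subseteq A_2$ and $Q=N^+(P)\subseteq A_3\cap A_6$. Every vertex of $Q$ is far, so it has an outneighbor in $Y$. Hence $P$ and $Q$ are $3$-returning, and each has at least $2d$ vertices. Both avoid $A_1$, and $P\cap Q\subseteq W\setminus A_1$. Therefore $n\ge5d-(d-\kappa)=4d+\kappa$, a contradiction.
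\end{proof}

By the claim no vertex of $A_3$ is far. Thus $L=A_1\cup A_3$ is contained in $B_3$, and $A_2\subseteq B_4$. There are now closed walks of lengths $4$ and $6$ through $v$, so there is none of length $9$. Hence
\[
A_2\cap L=A_2\cap A_5=L\cap A_6=\emptyset .
\]
All arcs leaving the vertices of $A_1\cup A_2$ join $L$ and $A_2$, so $d(d+|A_2|)\le|L||A_2|$. It follows that $|L|+|A_2|\ge d+d^2/|A_2|+|A_2|\ge3d$.

\begin{claim}
The set $F=A_4\cap A_5$ is empty.
\end{claim}
\begin{proof}
All outneighbors of $F$ lie in $A_5\cap A_6$, and hence in $D=V(H)\setminus(L\cup A_2)$. Suppose that $F\ne\emptyset$. Then $|D|\ge d$, which forces $|D|\approx|A_2|\approx d$ and $|L|\approx2d$. So $A_1\To A_2$, and consequently $A_2\To L'$, where $L'=L\setminus A_1$.

Every vertex of $F$ has almost all of $D$ as outneighbors. Hence $|F\cap D|=o(n)$ and $|D\setminus A_5|=o(n)$, so that $|D\cap A_4|=o(n)$. The arcs starting in $L'$ end in $A_4$. None of them ends in $A_1$, and only $o(n^2)$ end in $D\cup A_2$. So $L'$, a set of size $\approx d$, spans $d^2-o(n^2)$ arcs. This is impossible.
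\end{proof}

In particular $A_3\cap A_4=\emptyset$. So $L$ and $R=A_2\cup A_4$ are disjoint independent sets. We finish with a count from \cite{GJK}. Let $m=|L\cup R|$. Only the vertices of $R\setminus A_2$ have outneighbors outside $L\cup R$, and there are at most $m-3d$ of them. Thus
\[
dm\le m^2/4+(m-3d)(4d-m)+o(n^2),
\]
which says that $(4d-m)^2=o(n^2)$. So $m\approx4d\approx n$.

The bipartite graph $H[L\cup R]$ has minimum outdegree $n/4-o(n)$, so $|L|\approx|R|\approx n/2$. Its indegrees are then at most $n/4+o(n)$, and their average is $\approx n/4$. Deleting $o(n)$ vertices gives (ii).

\subsection{The case $\ell=6$}

Say that $H$ has a \emph{chain} if $4d\approx n$ and there are sets $Q_1\To Q_2\To Q_3$ of sizes $\approx d$.

\begin{lemma}\label{lem:chain}
If $H$ has a chain, then {\rm(i)} or {\rm(iii)} holds.
\end{lemma}
\begin{proof}
The three sets are almost disjoint. Make them disjoint, clean both pairs, and let $Q_4$ be the set of the other vertices. A vertex of $Q_3$ has no outneighbor in $Q_1$ and $o(n)$ outneighbors in $Q_2$. So every sink of $Q_3$ has almost all of $Q_4$ as outneighbors.

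Suppose that $r$ lies on a cycle of $H[Q_3]$. As $|A_{\le3}(r)|\ge37n/64-o(n)$, it reaches $\Omega(n)$ vertices of $Q_2$ within four steps. Almost all vertices of $Q_2$ reach $r$ by walks of each of the lengths $1,\dots,5$, a contradiction. So $H[Q_3]$ is acyclic. If it has no arcs, then $Q_3\To Q_4$. Otherwise, we show that $Q_4\To Q_1$.

Let $st$ be an arc of $H[Q_3]$ ending in a sink. As $t$ lies on no triangle, $e(Q_4,Q_2)=o(n^2)$. By the definition of $\lambda$, there are $\Omega(n^2)$ arcs leaving $Q_3\cup Q_4$, so $e(Q_4,Q_1)=\Omega(n^2)$. A path of length two in $Q_3$ ending in a sink would extend through $Q_4,Q_1,Q_2$ to a closed walk of length $6$. So each vertex of $Q_3$ is a sink or has an arc to a sink, and therefore it has $o(n)$ inneighbors in $Q_4$.

Hence almost all vertices of $Q_4$ have almost all their outneighbors in $Q_4\cup Q_1$. As $H$ is oriented, almost all of them have an outneighbor in $Q_1$. If $e(Q_4,Q_4)=\Omega(n^2)$, we get a closed walk of length $6$ of the form $s,t,Q_4,Q_4,Q_1,Q_2,s$. So $Q_4\To Q_1$.

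In both cases we may rename the sets so that $V_1\To V_2\To V_3\To V_0$, and clean these pairs. A vertex of $V_0$ has $o(n)$ outneighbors outside $V_0\cup V_1$. Only $o(n)$ vertices of $V_0$ have no outneighbor in $V_1$, and we delete them. Now $V_0$ contains no path of length two. Let $T$ be the set of its sinks and $S=V_0\setminus T$. A vertex of $T$ has almost all of $V_1$ as outneighbors, and a vertex of $S$ has at least $|S|-o(n)$ outneighbors in $V_1$. If $S$ or $T$ has size $o(n)$ we get (i), and otherwise (iii).
\end{proof}

\begin{lemma}\label{lem:flat}
If a central vertex $v$ with $\kappa=\Omega(n)$ is flat, then $H$ has a chain.
\end{lemma}
\begin{proof}
Choose $\xi=o(n)$ so that the set $A$ of vertices of $A_1$ with at most $\xi$ outneighbors in $A_1$ has size $\approx d$. By Observation~\ref{obs:far}, no vertex of $A$ is far, and every far vertex has an outneighbor in $A$. So $A\subseteq B_3$ and $A\cap A_3=\emptyset$. It follows that no vertex of $M$ is far.

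Let $M_0=M\cap B_3$. Let $C$ consist of $M\setminus M_0$ and of the vertices outside $M$ with more than $\eta+\xi$ inneighbors in $M$.
\begin{itemize}
\item A vertex of $M\setminus M_0$ lies in $B_2$. It lies outside $B_3\cup B_4$, so its outneighbors are far.
\item A vertex of $C\setminus M$ has no outneighbor in $A$, as that would close a triangle. So it is not far. Being in $A_3$, it lies in $B_2$, and its outneighbors lie outside $B_2$.
\end{itemize}
Thus $C\subseteq B_2$, and $N^+(C)$ avoids $A\cup C$.

Let $R=V(H)\setminus(A\cup M_0\cup C)$, and let $a,\gamma,r$ be the sizes of $M_0,C,R$. Then $a+\gamma+r\le3d+o(n)$. Arcs starting in $M$ end in $A_3$, so they avoid $A\cup M_0$. Those ending in $C$ start in $M_0$. Therefore
\[
d(d+\eta)\le e(M_0,C)+\eta r+o(n^2).
\]

Suppose that $r\le d$. Each vertex of $C$ has at least $d-r$ outneighbors in $M_0$, so
\[
d^2+\eta(d-r)\le\gamma(a+r-d)+o(n^2)\le\gamma(2d-\gamma)+o(n^2).
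\]
Hence $\gamma\approx d$, $a+r\approx2d$ and $\eta(d-r)=o(n^2)$. Since $d-r\approx a-d\le\eta$, we get $a\approx r\approx d$.

Suppose that $r=d+\phi$ with $\phi>0$. As $R$ avoids $A\cup M$, we have $\eta\le d-\phi+o(n)$. So
\[
d^2\le a\gamma+\eta\phi+o(n^2)\le(d-\phi/2)^2+(d-\phi)\phi+o(n^2)=d^2-3\phi^2/4+o(n^2).
\]
Again $a\approx\gamma\approx r\approx d$.

In both cases $4d\approx n$ and $M_0\To C$. Since $N^+(C)\subseteq M_0\cup R$, also $C\To R$.
\end{proof}

Every vertex reaches a central vertex within five steps, so a central vertex satisfies $A_1\cap A_2\cap A_3=\emptyset$. In other words, every arc inside $A_1$ ends in a sink of $A_1$.

\begin{lemma}\label{lem:strict}
If $v$ is central and $\kappa\ge\eta+\Omega(n)$, then $A_1$ is independent.
\end{lemma}
\begin{proof}
Suppose that some $t\in A_1$ has an inneighbor in $A_1$. Then $N^+(t)\subseteq M\cap A_3$, and so
\begin{equation}\label{eq:MB3}
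|M\cap B_3|\le\eta .
\end{equation}
Let $\Phi$ be the set of far vertices. It contains no sink of $A_1$. The vertices of the nonempty set $Z=M\setminus B_3$ lie outside $B_3\cup B_4$, so $N^+(Z)\subseteq\Phi$.

We first show that $K=M\cap\Phi$ is empty. Let $u\in K\subseteq Z$, and let $y\in A_1$ be an outneighbor of $u$. Both $u$ and $y$ are far, so they have at least $2d-|W|=\kappa$ common outneighbors. These are far and lie in $A_2$. They lie outside $A_1$, since otherwise they would be sinks. So $H[K]$ has minimum outdegree greater than $\eta$, whence $|K|>2\eta$. Furthermore, $y$ has an arc to a sink of $A_1$, and this sink has at least $|K|-\eta>|K|/2$ outneighbors in $K$. So each $u\in K$ reaches more than half of $K$ in exactly three steps. Observation~\ref{obs:half} gives a closed walk of length $6$, a contradiction.

Next, a vertex of $A_1\cap\Phi$ has no outneighbor in $A_1\cap\Phi$, so it has at least $|A_1\cap\Phi|$ outneighbors in $M$. These lie in $W$ and are not far, so they lie in $B_3$. By \eqref{eq:MB3}, $|A_1\cap\Phi|\le\eta$. Altogether
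\[
|\Phi|\le n-(d+\eta)-(d-\eta)\le2d+o(n).
\]

Now let $u\in\Phi$. A sink of $N^+(u)\cap A_1$ has at least $\kappa$ outneighbors in $M$. By \eqref{eq:MB3}, $u$ reaches at least $\kappa-\eta=\Omega(n)$ vertices of $Z$ in two steps. So we can choose $z(u)\in A_2(u)\cap Z$ for all $u\in\Phi$ in such a way that $z$ is constant on a set $X$ of size $\Omega(n)$.

Join each $u\in\Phi$ to all of $N^+(z(u))\subseteq\Phi$. As $H$ has no closed walks of length $3$ or $6$, this defines an oriented graph on $\Phi$ in which $X$ is independent. All its outdegrees equal $d$, so $d|\Phi|\le\binom{|\Phi|}2-\binom{|X|}2$. Hence $|\Phi|\ge2d+\Omega(n)$, a contradiction.
\end{proof}

It remains to find a chain. In case (a), Lemmas~\ref{lem:strict} and~\ref{lem:flat} provide one. So assume (b), and let $v$ be central with $\kappa\approx\eta=\Omega(n)$. By Lemma~\ref{lem:flat} we may assume that $v$ is not flat. Then $|A_1\cap A_2|=\Omega(n)$, and we choose a central vertex $t\in A_1\cap A_2$ with $\kappa(t)\approx\eta(t)$.

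An arc inside $N^+(t)$ ends in a vertex $x\in A_2\cap A_3\cap A_4$. Such a vertex does not reach $v$ within four steps. So $|A_{\le2}(x)|\le|W|<2d$, and $x$ is not tame. Almost all vertices are tame, so $t$ is flat. By Lemma~\ref{lem:flat} we may assume that $\eta(t)\approx0$. Then $Q_1=N^+(t)\subseteq M$ and $Q_2=M(t)$ satisfy $Q_1\To Q_2$, and we clean this pair.

The vertices of $Q_2\subseteq A_3\cap A_4$ are far, so $N^+(Q_2)\subseteq W$. Let $Y=N^+(Q_2)\cap A_1$. A sink of $Y$ has at least $|Y|$ outneighbors in $M$. Only $o(n)$ of them lie in $Q_1$, as there are no triangles. So $|Y|\le\eta+o(n)$, and
\[
|N^+(Q_2)|\le|Y|+|W\setminus A_1|\le\eta+d-\kappa+o(n)=d+o(n).
\]
Thus $Q_1\To Q_2\To N^+(Q_2)$ is a chain. This completes the proof of Theorem~\ref{thm:stab}.

\section{Proof of Theorem~\ref{thm:main} for $\ell\ge15$}\label{sec:exact}

Suppose that Theorem~\ref{thm:main} fails, and consider a sequence of $\CC\ell$-free oriented graphs $G$ with $\delta^+(G)\ge(n+c)/k$. Subsection~\ref{sec:frame} applies to all $\ell\ne6$.

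\subsection{Framework for building cycles}\label{sec:frame}

\begin{obs}\label{obs:mantel}
Let $k=4$, and suppose that almost all vertices of $G$ have indegree at least $n/5$. Then for every partition of $V(G)$ into two classes there is an arc $ab$ inside a class such that $a$ has indegree at least $n/5$.
\end{obs}
\begin{proof}
Delete the $\tau=o(n)$ vertices of indegree less than $n/5$. The number of remaining arcs exceeds $(n-\tau)n/4-\tau n/5\ge(n-\tau)^2/4$.
\end{proof}

\begin{lemma}
If $\ell\ne6$, then $G$ is a near-blow-up.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:reg} and Theorem~\ref{thm:stab}, we may assume that $\ell$ is odd and that $G$ has a bipartite subgraph $H$ with $\delta^\pm(H)\ge n/4-o(n)$. Its sides $L,R$ have sizes $\approx n/2$. We argue as in \cite{GJK}.

Assign each vertex outside $H$ to a side so that it has $\Omega(n)$ outneighbors on the other side. Take an arc $ab$ from Observation~\ref{obs:mantel}, and an inneighbor $u\ne b$ of $a$ in $H$. One of the paths $ua$ and $uab$ has exactly one arc inside a side. Extend it by crossing arcs, using only vertices of $H$, to a path $P$ of length $\ell-3$ from $u$ to some $w$. As $\ell-4$ is odd, we may assume that $u\in L$ and $w\in R$.

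There is no arc from $V_1=N_H^+(w)\setminus P$ to $V_0=N_H^-(u)\setminus P$. The sets $V_2=R\setminus V_0$ and $V_3=L\setminus V_1$ have size at most $n/4+o(n)$. The semidegree of $H$ now gives $V_1\To V_2$ and $V_3\To V_0$, and then $V_2\To V_3$ and $V_0\To V_1$.
\end{proof}

Clean all pairs $V_i\To V_{i+1}$, and call the vertices of the sets $V_i$ \emph{regular}. Each vertex $x$ receives a \emph{position} $p(x)\in\mathbb Z_k$. For $x\in V_i$ put $p(x)=i$. For any other vertex, choose $p(x)$ so that $V_{p(x)+1}$ contains as many outneighbors of $x$ as possible. In either case $x$ has at least $n/k^2-o(n)$ outneighbors in $V_{p(x)+1}$.

Let $\Pi_i$ be the set of vertices of position $i$, and put $\eps_i=\delta^+(G)-|\Pi_{i+1}|$. Then $\sum\eps_i\ge c$. The \emph{defect} of an arc $xy$ is $p(x)+1-p(y)\in\mathbb Z_k$, and the defect of a path or cycle is the sum of the defects of its arcs. The defect of a cycle is its length modulo $k$. Every vertex of $\Pi_i$ starts at least $\eps_i$ arcs of nonzero defect.

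An \emph{entrance} is a vertex $x$ having almost all of $V_{p(x)-1}$ as inneighbors. Every regular vertex is an entrance. A \emph{detour} is a path of bounded length that starts at an entrance.

\begin{obs}\label{obs:join}
Let $P_1,\dots,P_a$ be boundedly many disjoint detours with $m$ arcs in total, and with total defect $\ell\bmod k$. Let $P_j$ lead from $x_j$ to $y_j$, and put $x_{a+1}=x_1$. Let $h_j\equiv p(x_{j+1})-p(y_j)$, where either $h_j\ge2$, or $h_j=1$ and $y_jx_{j+1}$ is an arc. Then $m+\sum h_j\ge\ell+k$. In particular, $m+a(k+1)\ge\ell+k$.
\end{obs}
\begin{proof}
The sum $m+\sum h_j$ is congruent to $\ell$. If it is at most $\ell$, increase $h_1$ by a multiple of $k$ to make it equal to $\ell$. Then greedily join $y_j$ to $x_{j+1}$ by disjoint paths of lengths $h_j$ through regular vertices. This gives a $\CC\ell$.
\end{proof}

We call the joining paths \emph{links}. Note that
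\begin{equation}\label{eq:room}
(k-1)(k+2)<\ell+k\qquad\text{for }\ell\ge15.
\end{equation}

\begin{claim}\label{cl:two}
If $\ell$ is odd, then there are no three disjoint arcs of defect $2$ that start at regular vertices.
\end{claim}
\begin{proof}
Suppose that there are. Then no arc of odd defect starts at a regular vertex. Indeed, such an arc avoids one of the three, and has defect $\ell$ either alone or together with it. This contradicts Observation~\ref{obs:join}, since $2+2\cdot5<\ell+4$.

Apply Observation~\ref{obs:mantel} to the partition by the parity of the position. We get an arc $ab$ of odd defect such that $a$ has at least $n/5$ inneighbors. One of the three arcs, say $xy$, avoids $a$ and $b$. For every regular inneighbor $u\notin\{b,x,y\}$ of $a$, the detour $uab$ has odd defect. This defect is not $\ell$, so it is $\ell+2$. Hence all these $u$ lie in a single set $V_j$.

If $j=p(y)+1$, we can choose $u$ among the outneighbors of $y$, because $1/16+1/5>1/4$. So for any $j$, the link from $y$ to $u$ can be given length at most $4$. The detours $uab$ and $xy$ now contradict Observation~\ref{obs:join}, as $3+4+5<\ell+4$.
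\end{proof}

\begin{claim}
There is a set $X$ of bounded size that meets every arc of nonzero defect starting at a regular vertex.
\end{claim}
\begin{proof}
Otherwise some $V_i$ starts $k-1$ disjoint arcs of the same defect $r\ne0$. By Claim~\ref{cl:two}, $\gcd(r,k)$ divides $\ell$, so $ar\equiv\ell$ for some $a\in[1,k-1]$. Take $a$ of the arcs, with shortest links of length at least $2$. The total length is $ar'$, where $r'\equiv r$ and $3\le r'\le k+2$.

For $\ell\ge15$ this contradicts Observation~\ref{obs:join} by \eqref{eq:room}. For $\ell=9$ the pair $(r',a)$ is $(3,3)$ or $(5,1)$. For $\ell=12$ it is $(3,4)$, $(4,3)$, $(6,2)$ or $(7,1)$. In all these cases $ar'\le\ell$, again a contradiction.
\end{proof}

Partition each $V_i\setminus X$ into boundedly many classes according to the outneighborhood in $X$. Almost all vertices lie in classes of size $\Omega(n)$. Choose such classes $U_i\subseteq V_i$, and vertices $w_i\in U_i$. Let $E_i\subseteq X$ be the set of ends of the arcs of nonzero defect starting at $w_i$. Summing the outdegrees of the $w_i$ gives
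\begin{equation}\label{eq:count}
\sum_i|\Pi_{i+1}\setminus N^+(w_i)|\le\sum_i|E_i|-c .
\end{equation}
For $x\in X$ let $R(x)=\{i+1-p(x):x\in E_i\}$, so that $\sum|R(x)|=\sum|E_i|$. As the classes are large, elements of the sets $R(x)$ chosen at distinct vertices $x$ are the defects of disjoint one-arc detours.

\subsection{Conclusion}

Let $\ell\ge15$. By Observation~\ref{obs:join} and \eqref{eq:room}, no at most $k-1$ residues chosen from distinct sets $R(x)$ sum to $\ell$. We claim that $\sum|R(x)|\le k-2$.

For even $\ell$ this follows from Lemma~\ref{lem:sumset}. For odd $\ell$, only the residues $2$ and $\ell+2$ can occur, and they do not occur at two distinct vertices. The residue $\ell+2$ does not occur three times, and by Claim~\ref{cl:two} neither does $2$. This proves the claim.

If $c=k-1$, this contradicts \eqref{eq:count}. So $k\in\{4,5\}$ and $c\in\{k-2,k-3\}$. In these cases we shorten a long cycle provided by Theorem~\ref{thm:GJK}.

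Call a vertex $x$ \emph{isolated} if it has fewer than $10k$ inneighbors in $V_{p(x)-1}$. There are $o(n)$ isolated vertices. So almost all choices of $w_i\in V_i$ lie in large classes and have no isolated outneighbor in $\Pi_{i+1}$. Applying \eqref{eq:count} to all such choices shows two things:
\begin{itemize}
\item there are at most $k-2-c\le1$ isolated vertices;
\item if there are exactly $k-2-c$, then every other vertex is an entrance.
\end{itemize}

Take $\ell'>500$ with $\ell'\equiv\ell\pmod{60}$. It has the same values of $k$ and $c$, so $G$ contains a $\CC{\ell'}$. Split this cycle into \emph{pieces}. Each piece is a single arc, except that the two arcs at an isolated vertex form one piece. Take a minimal family of pieces with total defect $\ell\bmod k$. Any $k$ residues contain a nonempty zero-sum subfamily, so the family has at most $k-1$ members. They form $a\le k-1$ disjoint paths, none of which starts at an isolated vertex.

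If $c=k-2$, these paths are detours with at most $k-1$ arcs in total. This contradicts Observation~\ref{obs:join} by \eqref{eq:room}.

If $c=k-3$, they have at most $k$ arcs. Prepending a regular vertex to each path, by an arc of defect zero, turns them into disjoint detours. So $k+a(k+2)\ge\ell+k$. This is impossible for $k=5$, where $\ell\ge48$. For $k=4$ it forces $\ell=15$ and $a=3$. By minimality, the paths $P_1,P_2,P_3$ are then single pieces of defect $1$.

Suppose that $G$ has an isolated vertex. Then the $P_j$ are already detours. Observation~\ref{obs:join} requires that they have four arcs in total, and that in either cyclic order all links have length $5$. Say that $P_3$ has two arcs, and let $P_j$ start at position $s_j$. The order $P_1,P_2,P_3$ gives $s_2=s_1+1$ and $s_3=s_2+1$. Then the order $P_1,P_3,P_2$ has a link of length $2$, a contradiction.

Suppose that $G$ has no isolated vertex, so every arc can be extended to a detour of the same defect. There is no arc of defect $3$. There is no arc of defect $2$ either, since it would avoid some $P_j$ and could be combined with it. Choose $i$ with $\eps_i\ge1$. Every vertex of $\Pi_i$ then has an outneighbor in $\Pi_i$. Starting at a regular vertex outside the paths $P_j$, we find a detour with two arcs and defect $2$. It avoids some $P_j$, which gives the final contradiction.

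\section{Special cases}\label{sec:special}

\subsection{The lengths $9$ and $12$}

Here $\ell=3(k-1)$ and $c=k-1$. We keep the notation of Subsection~\ref{sec:frame}. For $x\in X$, let $I(x)$ be the set of indices $i$ such that the vertices of $U_i$ have arcs to $x$. Let $O(x)$ be the set of indices $j$ such that $x$ has $\Omega(n)$ outneighbors in $V_{j+1}$. Observation~\ref{obs:join} stays valid if the position of $x$ is changed to any element of $O(x)$. So the possible defects of arcs from the sets $U_i$ to $x$ form the set $D(x)=I(x)-O(x)+1$.

Call $x$ \emph{single} if $|O(x)|=1$. A single vertex has almost all of $V_{p(x)+1}$ as outneighbors. So a link from it to a suitable vertex of $U_{p(x)+1}$ may have length $1$.

\begin{obs}\label{obs:133}
Let $\ell=12$. Let $P$ be a detour of defect $1$ with $m\le2$ arcs, whose first vertex can be chosen freely in $U_i$. Then there are no two single vertices outside $P$ receiving arcs of defect $3$ from $U_{i+s_1}$ and $U_{i+s_2}$, where $m+1\le s_1\le s_2\le6$.
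\end{obs}
\begin{proof}
Otherwise use links of lengths $s_1-m+1$, $s_2-s_1+2$ and $7-s_2$. The total length is $12$.
\end{proof}

\begin{claim}
Every $x\in X$ satisfies $D(x)\subseteq\{0,3\}$.
\end{claim}
\begin{proof}
Let $\ell=9$. By Observation~\ref{obs:join}, no $D(x)$ contains $1$, and $2$ and $3$ do not occur at two distinct vertices. By Claim~\ref{cl:two}, at most two of the sets $R(x)$ contain $2$. Since $\sum|R(x)|\ge3$, three of them contain $3$. So no $D(x)$ contains $2$.

Let $\ell=12$. By Observation~\ref{obs:join}, no $D(x)$ contains $2$, at most one contains $1$, and $3$ and $4$ do not occur at two distinct vertices. Summing the outdegrees of the $w_i$ gives $\sum_{x\in X}(|I(x)|-1)\ge4$. If $I(x)\ne\emptyset$, then $|D(x)|\ge|I(x)|+|O(x)|-1$ by the Cauchy--Davenport theorem. Hence
\[
\sum_{x\in X}|D(x)\setminus\{0\}|\ge4+\mu,
\]
where $\mu$ is the number of non-single vertices with $I(x)\ne\emptyset$. It follows that exactly one of the residues $3$ and $4$ occurs, and that it occurs at three or more single vertices.

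Suppose that it is $4$. Take three such arcs in a cyclic order. Represent the differences of their consecutive starting positions by $\delta_1,\delta_2,\delta_3\in[-2,2]$. Links of lengths $\delta_j+3$ give total length $12+\sum\delta_j$. Reversing the order changes the sign of $\sum\delta_j$, so one of the two orders contradicts Observation~\ref{obs:join}.

So the residue is $3$. Now Observation~\ref{obs:133} with $m=1$ shows that $1$ does not occur.
\end{proof}

By the claim, a non-single vertex with $I(x)\ne\emptyset$ has $|I(x)|=1$ and $D(x)=\{0,3\}$. We choose its position so that the arcs from $U_i$ to it have defect $0$, and update $\Pi_i$, $\eps_i$ and $E_i$. Every $x\in E_i$ is now single and has position $i-2$. We call it a \emph{center of index $i$}, and we call it \emph{double} if also $p(x)-1\in I(x)$.

Let $m_i=|E_i|$, and let $\nu_j$ be the number of centers of position $j$ that are not double. The outdegree of $w_i$ gives
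\begin{equation}\label{eq:eps}
\eps_i\le m_i-\nu_{i+1},\qquad\text{while}\qquad\sum\eps_i\ge k-1.
\end{equation}

There are no $k-1$ centers whose indices form a cyclic interval $\{j,\dots,j+h\}$. Indeed, take such centers in decreasing order of index. Use a link of length $2$ when the index stays the same, of length $1$ when it drops, and of length $h+2$ at the end. The total length is $3(k-1)=\ell$.

So up to rotation, the set of indices of centers is $\{0,2\}$ or, when $k=5$, possibly $\{0,2,3\}$. Moreover, $m_0\le k-2$ and $m_2+m_3\le k-2$. By \eqref{eq:eps}, $\eps_0\ge1$.

\begin{claim}
There is a double center $s$ such that $\eps_{p(s)}\ge1$ and at least $k-1$ centers have index different from $p(s)-1$.
\end{claim}
\begin{proof}
A double center of index $2$ has position $0$, so it is as required. If there is none, then $\nu_0\ge m_2$, and \eqref{eq:eps} gives $m_0+m_3\ge k-1+\nu_3$. So $k=5$ and $m_0>\nu_3$. Thus some center $s$ of index $0$, and so of position $3$, is double. Finally, \eqref{eq:eps} gives $\eps_3\ge4-m_0-m_2+\nu_0\ge1$.
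\end{proof}

Let $i=p(s)$, and let $sy$ be an arc of defect $r\ne0$. Starting in $U_{i-1}$ and in $U_{i+2}$, we get two-arc detours through $sy$ of defects $r$ and $r+3$. Neither defect is $\ell\bmod k$.

If $\ell=9$, this leaves $r=3$. Join the detour of defect $2$ with an arc to a center other than $s$ and $y$. The link leaving this center has length at most $4$, so the total length is at most $3+5+4<13$, a contradiction.

If $\ell=12$, this leaves $r\in\{1,3\}$. For $r=1$, join the detour of defect $4$ with an arc to another center. The total length is at most $3+12<17$, a contradiction. For $r=3$, the detour starting in $U_{i+2}$ has defect $1$. Two centers other than $s$ and $y$ have index different from $i-1=(i+2)+2$. This contradicts Observation~\ref{obs:133} with $m=2$.

\subsection{The length $6$}

By Proposition~\ref{prop:reg} and Theorem~\ref{thm:stab}, $G$ has the structure (i) or (iii). Clean all the pairs involved, including $T\To V_1$ in case (iii).

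A \emph{bypass} of $w\in V_i$ is an outneighbor of $w$ that has at least $\theta n$ outneighbors in $V_{i+1}$. Call $V_i$ \emph{bypassed} if $\Omega(n)$ of its vertices have a bypass for some constant $\theta>0$. In case (iii), every vertex of $S$ has a bypass with almost all of $V_1$ as outneighbors. In case (i) we define $S$ and $T$ as follows.
\begin{itemize}
\item If no $V_i$ is bypassed, put $S=T=V_0$.
\item Otherwise rotate the indices so that $V_0$ is bypassed, and either $V_1$ is not bypassed or $V_2$ is. Put $T=V_0$, and let $S\subseteq V_0$ be a set of $\Omega(n)$ vertices with a bypass.
\end{itemize}
Now fix a sufficiently small constant $\theta$, much smaller than $|S|/n$ and $|T|/n$. In case (i), remove the $o(n)$ vertices with a bypass from each $V_i$ that is not bypassed.

The vertices of $V_i$ are regular and have position $i$. Any other vertex receives the first of the positions $1,3,0,2$ for which it qualifies. Position $j\ne3$ requires $\theta n$ outneighbors in $V_{j+1}$. Position $3$ requires $\theta n$ outneighbors in each of $S$ and $T$. Every vertex qualifies for some position.

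Define $\Pi_i$, $\eps_i$ and defects as before, so that $\sum\eps_i\ge2$. Observation~\ref{obs:join} holds for paths starting at regular vertices, as links can be routed through $T$. It has the following consequences.
\begin{enumerate}[(F1)]
\item No path with at most four arcs that starts at a regular vertex has defect $2$.
\item No two disjoint arcs of defect $3$ start in the same $V_i$. After discarding one vertex of $V_i$, which keeps its position, all such arcs end in one vertex $y_i\in\Pi_{i+2}$.
\item If some vertex of $V_{i+1}$ has an arc to $y_{i+1}$, then no outneighbor of $y_{i+1}$ in $V_i$ has an arc to $y_i$. This is a special case of (F1).
\item Suppose that $w\in V_i$ starts no arc of defect $1$. Then $N^+(w)\subseteq\Pi_{i+1}\cup\{y_i\}$, so $\eps_i\le1$. If $\eps_i=1$, then $N^+(w)=\Pi_{i+1}\cup\{y_i\}$. If $\eps_i=0$ and $w$ has no arc to $y_i$, then $N^+(w)=\Pi_{i+1}$.
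\end{enumerate}

\medskip\noindent\textbf{Case 1: (i) holds and no $V_i$ is bypassed.}
No regular vertex starts an arc of defect $1$. If $\eps_i=1$, then all vertices of $V_i$ have arcs to $y_i$. By (F3), no vertex of $V_{i+1}$ then has an arc to $y_{i+1}$, so $\eps_{i+1}\le0$.

By symmetry we may therefore assume that $\eps_1=\eps_3=1$ and $\eps_0=\eps_2=0$. By (F4), all vertices of $V_1\cup V_2$ have arcs to $y_1$, and all vertices of $V_3\cup V_0$ have arcs to $y_3$. As $\eps_3=1$, there is an arc $y_1x$ of nonzero defect. By (F1) its defect is $1$, so $x\in\Pi_3$. Similarly, $y_3$ has an outneighbor $x'\in\Pi_1$. We get a $\CC6$ of the form $y_1,x,V_0,y_3,x',V_2$.

\medskip\noindent\textbf{Case 2: every $s\in S$ has a bypass $t(s)$.}
The position of $t(s)$ is not $3$ by (F1), and it is not $2$ by the order of preference. Fix $s_0\in S$, and put $t=t(s_0)$ and $U=N^+(t)\cap V_1$. No arc $wx$ of defect $1$ starts in $V_3$, $V_2$ or $U$. Indeed, we would get, respectively, a $\CC6$ of the form
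\[
w,x,s,t(s),V_1,V_2;\qquad w,x,V_3,s_0,t,V_1;\qquad w,x,V_2,V_3,s_0,t.
\]
Thus $\eps_1,\eps_2,\eps_3\le1$. A \emph{hook} at $w\in V_3$ is a path $wab$ with $a\in\Pi_0\cup\Pi_1$ and $b\in\Pi_2$.

\begin{claim}
We have $\eps_3+\eps_0\le1$. If equality holds, there is a hook at every $w\in V_3$.
\end{claim}
\begin{proof}
Let $Q=N^+(w)\cap\Pi_0$. Put $\beta=1$ if $wy_3$ is an arc, and $\beta=0$ otherwise. Then $|\Pi_0\setminus Q|\le\beta-\eps_3$. By (F1), $Q$ contains no path of length two, and it sends no arcs to $\Pi_3$. So a vertex of $Q$ with $j$ outneighbors in $Q$ has at least $\eps_3+\eps_0-\beta-j$ outneighbors in $\Pi_2$. If $\beta=1$, there are also many hooks through $y_3$. This proves the second statement.

Suppose that $\eps_3+\eps_0\ge2$. Then every $w\in V_3$ has three hooks $wab$, $wab'$ and $wa'b''$ with $b\ne b'$ and $a\ne a'$. If $\beta=1$, take $a=y_3$ and a sink $a'$ of $Q$. If $\beta=0$, take a sink $a$ of $Q$ and a sink $a'$ of $Q\setminus\{a\}$.

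By (F1), the end of a hook has no outneighbor in $V_0$. Its position is $2$, so it has arcs to all but at most $3\theta n$ vertices of $V_3$. By averaging, there are distinct $w,w'\in V_3$ such that each is an outneighbor of all three ends chosen for the other. Take a hook at $w'$ whose middle vertex differs from the vertex $a$ chosen for $w$. One of $wab$ and $wab'$ is disjoint from it, and the two hooks form a $\CC6$.
\end{proof}

\begin{claim}
If $\eps_1=1$, then no vertex of $V_2$ has an arc to $y_2$.
\end{claim}
\begin{proof}
Suppose otherwise. By (F3) and (F4), it suffices to find an outneighbor of $y_2$ in $V_1$ that starts no arc of defect $1$. In case (iii) it exists because $U$ contains almost all of $V_1$. In case (i) it exists if $V_1$ is not bypassed.

In the remaining case $V_2$ is bypassed. A bypass $x\ne t$ of $w\in V_2$ would give a $\CC6$ of the form $w,x,V_3,s_0,t,V_1$. So $t$ has inneighbors in $V_2$. By (F1) we get $p(t)=0$, and so $t=y_2$. Any vertex of $U$ is then as required.
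\end{proof}

The two claims and $\sum\eps_i\ge2$ imply that $\eps_3+\eps_0=1$ and $\{\eps_1,\eps_2\}=\{0,1\}$. In both possible cases, (F4) shows that every $w_2\in V_2$ has arcs to all of $\Pi_3$. Fix $w_1\in U$.

Suppose that $w_1y_1$ is an arc. Paths into $y_1$ from $w_1$ and from $w_2$ have defects $3$ and $0$. So by (F1), $y_1$ starts no arc of defect $2$ or $3$. An arc $y_1x$ of defect $1$ gives a $\CC6$ of the form $y_1,x,s,t(s),V_1,V_2$. Hence $Q=N^+(y_1)\subseteq\Pi_0$ and $|\Pi_0\setminus Q|\le-\eps_3$.

By (F1), $Q$ contains no path of length two, so it has a sink $a$. As $\eps_3+\eps_0=1$, the vertex $a$ has an outneighbor $b\in\Pi_2\cup\Pi_3$. One of the paths $w_1y_1ab$ and $w_2y_1ab$, where $w_2\ne b$, has defect $2$. This contradicts (F1).

So $w_1y_1$ is not an arc. Then $\eps_1=0$, $\eps_2=1$ and $N^+(w_1)=\Pi_2$. Take a hook $wab$. As $\eps_2=1$, there is an arc $bx$ of nonzero defect. If its defect is $2$, then $w_1bx$ contradicts (F1). If it is $3$, then $wabx$ contradicts (F1). If it is $1$, we get a $\CC6$ of the form $w_1,b,x,V_3,s_0,t$. This completes the proof of Theorem~\ref{thm:main}.\qed

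\end{document}
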